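\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,epigraph,enumerate}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Pd}{\mathbb P^2}
\newcommand{\Pu}{\mathbb P^1}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\FF}{\mathbb F}
\newcommand{\der}{\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mindeg}{mindeg}

\begin{document}

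\begin{abstract}
We give an algorithm which decides whether two foliations of the projective plane with algebraic coefficients are conjugate by a Cremona transformation. A second algorithm finds a foliation of least degree in each Cremona class. No assumption is made on the singularities or on the Kodaira dimension, and for Riccati foliations the least degree is given explicitly. It follows that conjugacy of simple derivations in two variables is decidable, and that a question of Cousin, Mendes and Pan on their symmetries has a positive answer.
\end{abstract}

\title{Deciding Cremona equivalence of plane foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

\epigraph{``L'\'enonc\'e vers lequel il faut tendre doit avoir la forme suivante : On sait reconna\^itre si (...)''}{--- \textup{Paul Painlev\'e}, Le\c cons de Stockholm}

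In 1908 Poincar\'e \cite{Po} called for a classification of differential equations under a group such as the Cremona group, on the model of the birational classification of curves. For equations of the first order and first degree, that is, for foliations of $\Pd$, the work of Brunella, McQuillan and Mendes \cite{Br,Mc,Me} provides the analogue of the genus and sorts the equations into a few large families. It does not tell whether two given equations lie in the same class, nor which member of a class is the simplest.

Cousin, Mendes and Pan \cite{CMP} met both problems in their study of simple derivations of $\C[x,y]$. They found that an example of degree $8$ from the literature is equivalent to one of degree $4$, and they asked for an algorithm producing a plane model of least degree. We solve the two problems for all plane foliations.

The input of our algorithms has coefficients in $\Qb\subset\C$. Two foliations are \emph{equivalent} if a birational map takes one to the other. We write $\mindeg(\F)$ for the least degree of a foliation of $\Pd$ equivalent to $\F$. By the Nullstellensatz, these notions are the same over $\Qb$ and over $\C$.

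\begin{THM}\label{A}
There is an algorithm which decides whether two foliations of $\Pd$ are equivalent and, if they are, produces a Cremona transformation between them.
\end{THM}

\begin{THM}\label{B}
There is an algorithm which, given a foliation $\F$ of $\Pd$, computes $\mindeg(\F)$ and an equivalent foliation of that degree.
\end{THM}

The obstacle is that the degrees of two equivalent foliations do not bound the degree of a transformation between them. For instance, the degree one foliations given by $x\der_x+\alpha y\der_y$ and $x\der_x+\beta y\der_y$ are equivalent whenever $\beta\in\mathrm{GL}_2(\Z)\cdot\alpha$. Similar phenomena occur for hypergeometric equations and in the families of Lins Neto \cite{LN,GMMP}. Thus an equivalence class may meet the space of foliations of a given degree in a non-constructible set.

For Riccati foliations, Theorem~\ref{B} takes an explicit form. Elementary transformations bring any Riccati equation to a \emph{minimal} one, and some of its poles are then called \emph{ramified}. Both notions are read off from the coefficients, see \S\ref{minimal}. The fiber over a ramified pole contains exactly one singular point.

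\begin{THM}\label{C}
Let $\F$ be given by a minimal Riccati equation with $N$ poles, counted with multiplicity. If $N\le3$, then $\mindeg(\F)\le2$. If $N\ge4$, then
\[\mindeg(\F)=N-1,\]
with one exception: all the poles are ramified, and no set of singular points is the center of an elementary transformation onto $\FF_1$. In that case $\mindeg(\F)=N$.
\end{THM}

Here $\FF_n$ is the $n$-th Hirzebruch surface, and the empty set is allowed as a center. Following \cite{CD}, we call $\F$ \emph{primitive} if $\deg\F=\mindeg(\F)$. The second item below answers the question that closes \cite{CMP}.

\begin{COR}\label{D}\leavevmode
\begin{enumerate}[$($i$)$]
\item It is decidable whether two simple derivations of $\Qb[x,y]$ are conjugate by an automorphism of $\Qb[x,y]$.
\item There is a simple derivation whose foliation is primitive and is preserved by a non-linear polynomial automorphism.
\end{enumerate}
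\end{COR}

Models of least degree have been studied for plane curves in \cite{CC,MP}, and for particular foliations in \cite{CD,GM}. Equivalence of first order equations with the independent variable kept fixed is considered in \cite{NNPT}. Huang, Liu and Zhang \cite{HLZ} recently gave an algorithm for Poincar\'e's other problem, the existence of a rational first integral.

When an adjoint divisor of $\F$ is big, one intersection number bounds all the relevant transformations. This idea comes from the work of Pereira and Svaldi on first integrals \cite{Pe,PS}. Our work lies in the remaining cases. Section~\ref{reduction} makes Totaro's cone theorem \cite{To} effective, which bounds the transformations modulo a discrete group $\Gamma$. Since $\Gamma$ may move $\F$, Theorem~\ref{B} then requires us to decide whether an infinite orbit meets a constructible set. A deformation argument (Proposition~\ref{deform}) turns this Diophantine question into a computation of dimensions. We make no claim about the complexity of the algorithms.

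\section{Preliminaries on foliations}

Our reference is \cite{Br}. We write $K_\F$ for the cotangent bundle of $\F$ and $\kappa(\F)$ for its Kodaira dimension. The letter $X$ denotes a smooth projective rational surface, given with a birational map $\varphi_0:X\dashrightarrow\Pd$.

\subsection{Effectivity}\label{effectivity}
Reductions of singularities, Picard groups of rational surfaces and spaces of sections can be computed. We use two further principles.

First, an object over $\Qb$ which is known to exist, and whose defining property can be checked, is found by enumeration.

Second, fix $s$. A Cremona transformation of degree at most $s$ and its inverse are given by triples of forms of degree at most $s$. That it takes one foliation to another is a polynomial condition on all the coefficients. Hence elimination theory answers any question about equivalences of degree at most $s$, also for foliations varying in algebraic families. We call this a \emph{bounded search}.

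\subsection{Plane models}
Let $\F$ be a foliation on $X$. A \emph{plane model} of $\F$ is a birational map $\varphi:X\dashrightarrow\Pd$, and we say that it \emph{yields degree} $d=\deg\varphi_*\F$. Let $\pi:W\to X$ be a sequence of blowing-ups which resolves $\varphi$, with total exceptional divisors $\mathcal E_i$. The pull-back of a line has class
\[H=\pi^*h-\sum m_i\mathcal E_i,\qquad m_i\ge0,\]
where $h=h(\varphi)\in\Pic(X)$ is nef. We have
\begin{equation}\label{noether}
d-1=K_{\pi^*\F}\cdot H,\qquad h^2=1+\sum m_i^2,\qquad \sum m_i=-3-K_X\cdot h.
\end{equation}
Put $h_0=h(\varphi_0)$. On a common resolution one sees that the Cremona transformation $\varphi\circ\varphi_0^{-1}$ has degree at most $h\cdot h_0$. We call $h\cdot h_0$ the \emph{size} of $\varphi$.

\begin{lem}\label{basic}
Suppose that $\F$ is reduced and that $aK_\F+bK_X-D$ is effective, with $a,b\ge0$. If $\varphi$ yields degree $d$, then $D\cdot h(\varphi)\le a(d-1)-3b$.
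\end{lem}
\begin{proof}
As $\F$ is reduced, $K_{\pi^*\F}-\pi^*K_\F$ is effective. So \eqref{noether} gives $K_\F\cdot h\le d-1$ and $K_X\cdot h\le-3$. Now use that $h$ is nef.
\end{proof}

We say that a foliation is \emph{big} if, on a reduced model, $aK_\F+bK_X$ is big for some $a,b\ge0$. One can then find $a,b$ such that $aK_\F+bK_X-h_0$ is effective. By Lemma~\ref{basic}, all plane models yielding a given degree have computably bounded size. \emph{For a big foliation, Theorems~\ref{A} and~\ref{B} are therefore bounded searches.}

\subsection{Birational classification}\label{classification}
For $\F$ reduced, we use the following facts from \cite{Br,Mc,Me}. They are collected in \cite[\S2]{PS}.
\begin{enumerate}[$(a)$]
\item If $K_\F$ is not pseudoeffective, then $\F$ is a pencil of rational curves.
\item If $K_\F$ is pseudoeffective and $\kappa(\F)=-\infty$, then $\F$ is equivalent to a Hilbert modular foliation. It is then big \cite[Table 1]{PS}.
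\item If $\kappa(\F)=1$, then either the Iitaka fibration has genus one and defines $\F$, or $\F$ is everywhere transverse to its general fiber $\Phi$.
\item If $\kappa(\F)=0$, there is a reduced model on which $K_\F\equiv\sum a_iE_i$, where $a_i>0$ and the curves $E_i$ form disjoint Hirzebruch--Jung strings. Let $X\to Z$ be their contraction. Let $n\geq 1$ be least such that $nK_\F$ has a section $\tau\neq0$. The $n$-th root of $\tau$ defines a cyclic cover $Y\to Z$, \'etale in codimension one, with $Y$ smooth. The vector field $v$ dual to $\tau^{1/n}$ is holomorphic on $Y$.
\end{enumerate}
In $(c)$, if $\Phi$ has genus at least $2$, then $K_X+m\Phi$ is big for large $m$, so $\F$ is big. In $(d)$, a generator $\gamma$ of the deck group multiplies $v$ by a primitive $n$-th root of unity $\zeta$. Any equivalence preserves $n$ and the line $\C\tau$. It therefore lifts to the covers and respects $v$ up to a constant.

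\subsection{Quotients of algebraic groups}\label{groups}
Suppose that $\kappa(\F)=0$ and that $\F$ has no rational first integral. The Zariski closure $A$ of the flow of $v$ in $\Aut^0(Y)$ is a connected commutative group with a dense orbit, which we identify with $A$. The field $v$ is tangent to no proper algebraic subgroup of $A$. In particular, a homomorphism defined on $A$ is determined by the image of $v$.

\begin{lem}\label{affine}
Let $(A',v',n')$ come from a second such foliation $\F'$. Every birational map $A\dashrightarrow A'$ taking $v$ to a constant multiple of $v'$ is a group isomorphism followed by a translation. The foliations $\F$ and $\F'$ are equivalent if and only if $n=n'$ and some isomorphism $A\to A'$ takes $\C v$ to $\C v'$.
\end{lem}
\begin{proof}
The graph of such a map is tangent to an invariant vector field $(v,cv')$ of $A\times A'$. So it is stable under the Zariski closure $B$ of the corresponding one-parameter subgroup. Since $B$ projects onto $A$, the graph is a coset of $B$. The two projections of $B$ are birational homomorphisms, hence isomorphisms. This proves the first claim and the necessity in the second.

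In particular $\gamma$ is an automorphism $u$ followed by a translation. If $n>1$, the image of $u-1$ is tangent to $(\zeta-1)v$, hence equals $A$. So $\gamma$ has a fixed point, which we take as origin, and likewise for $\gamma'$. Now let $n=n'$ and let $\psi:A\to A'$ be an isomorphism taking $\C v$ to $\C v'$. Then $\psi\gamma\psi^{-1}$ acts on $v'$ as some generator of $\langle\gamma'\rangle$ does, so it equals this generator. Thus $\psi$ descends to an equivalence.
\end{proof}

The group $A$ is an abelian surface, or $\Gm^2$, or else it is \emph{mixed}: either $\Ga\times\Gm$ or an extension of an elliptic curve by $\Ga$ or $\Gm$. A mixed group has a one-dimensional linear subgroup $L$ respected by all isomorphisms, namely $\Ga$ in the first case and the linear part in the second. The field $v$ is transverse to $A\to A/L$, and $\langle\gamma\rangle$ acts faithfully on $A/L$. Hence $\F$ is then a Riccati foliation, with an adapted fibration that every equivalence respects.

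\subsection{Types}\label{types}
By \S\ref{classification}, a plane foliation is big or has one of the following types.
\begin{itemize}
\item[$(P_0)$] A pencil of rational curves.
\item[$(P_1)$] A pencil of curves of genus one.
\item[$(R)$] $\kappa=1$, and the Iitaka fibration is transverse and has genus zero.
\item[$(T)$] $\kappa=1$, and the Iitaka fibration is transverse and has genus one.
\item[$(K)$] $\kappa=0$, and there is no rational first integral.
\end{itemize}
Indeed, a fibration with $\kappa=0$ has $K_\F\cdot\Phi=0$ on its fibers, which thus have genus one. These five types are mutually exclusive and invariant under equivalence.

Each possibility has a certificate which can be checked. For bigness it is a member of $|aK_\F+bK_X-h_0|$. For $(P_0)$ and $(P_1)$ it is a first integral. For $(R)$ and $(T)$ it is a transverse fibration on a reduced model, together with a member of some $|aK_\F-\Phi|$.

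For $(K)$ it consists of $\tau$ and a birational identification of the cover and its vector field with an invariant field on a commutative group. This forces $\kappa=0$, because $\kappa$ does not decrease under generically finite pull-back. The absence of a first integral is decidable by \cite[Theorem 1.1]{HLZ}.

By enumeration, we may thus assume that every foliation comes with one of these certificates.

\section{Reduction of nef classes}\label{reduction}

Let $(Z,\Delta)$ be a projective klt surface pair with $K_Z+\Delta\equiv0$. Totaro proved that $\Aut(Z,\Delta)$ acts on the cone of effective nef classes with a rational polyhedral fundamental domain \cite[Theorem 4.1]{To}. Let $\Gamma_0$ be a subgroup of finite index. It follows that, for a general ample class $\alpha$, the Dirichlet domain
\[D=\{x\text{ effective and nef}\ :\ x\cdot\alpha\le g^*x\cdot\alpha\ \text{ for all }g\in\Gamma_0\}\]
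is a rational polyhedral cone; see \cite[Lemma 2.2]{To} or \cite[\S4]{Loo}.

\begin{pro}\label{cone}
Suppose that $Z$ is rational and that the elements of $\Gamma_0$ can be enumerated. One can compute finitely many generators of a subgroup $\Gamma\subset\Gamma_0$ with the following property. For each $t$, the nef classes $L\in\Pic(Z)$ with $0<L^2\le t$ lie in the $\Gamma$-orbit of a computable finite set.
\end{pro}
\begin{proof}
Given an ample class $\alpha$, a finite set $S\subset\Gamma_0$ and a finite set $\mathcal C$ of effective divisors, consider the rational polyhedral cone
\[D'=\{x\ :\ x\cdot C\ge0\text{ for }C\in\mathcal C,\quad x\cdot\alpha\le g^*x\cdot\alpha\text{ for }g\in S\}.\]
We claim that $D'=D$ for suitable data. Near a nef and big class, only finitely many curves and finitely many classes $g_*\alpha$ are needed to cut out $D$. So a facet of $D$ which meets the open positive cone lies on one of the corresponding walls. Any other facet is either an effective isotropic ray $r$, in Picard number two, or the origin, in Picard number one. It is then cut out by $x\cdot r\ge0$ or by $x\cdot\alpha\ge0$. This proves the claim.

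By enumeration we can therefore find data for which $D'$ is generated by nonzero classes $r_i\in\Pic(Z)$ of the closed positive cone. Put $\Gamma=\langle S\rangle$. Given $L$ as in the statement, choose $L'$ in its orbit with $L'\cdot\alpha$ minimal. Then $L'\in D'$, say $L'=\sum\lambda_ir_i$ with $\lambda_i\ge0$. By the Hodge index theorem each $L'\cdot r_i$ is a positive integer. Hence $\sum\lambda_i\le L'^2\le t$.
\end{proof}

We shall use this in two situations.
\begin{itemize}
\item[$(H)$] $X=Z$ carries a relatively minimal fibration $f$ of genus one, with general fiber $\Phi$. As $X$ is rational, $K_X\equiv-\epsilon\Phi$ with $0<\epsilon\le1$. Take for $\Delta$ the sum of three general fibers with coefficient $\epsilon/3$. The group $\Aut(X,\Delta)$ has finite image in $\Aut(\Pu)$. So it contains with finite index the group of \emph{translations}, the automorphisms over $\Pu$ which act by translation on the generic fiber.
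\item[$(E)$] $\F$ and $X\to Z$ are as in \S\ref{classification}$(d)$, and $K_Z\equiv0$. Take $\Delta=0$. Automorphisms of $Z$ lift to its minimal resolution $X$ and permute the $E_i$.
\end{itemize}

\begin{cor}\label{size}
Let $\Gamma$ be given by Proposition~\ref{cone}. Consider the plane models $\varphi$ with $h(\varphi)\cdot\Phi\le e$ in situation $(H)$, or those which yield degree at most $e$ in situation $(E)$. One can compute $s$ such that, for each of them, $\varphi\circ g$ has size at most $s$ for some $g\in\Gamma$.
\end{cor}
\begin{proof}
In $(H)$ the number $-K_X\cdot h$ is bounded. Hence so is $h^2$, by \eqref{noether}, and Proposition~\ref{cone} applies to $h$.

In $(E)$, Lemma~\ref{basic} gives $\sum a_i\,E_i\cdot h\le e-1$, so the integers $E_i\cdot h\geq 0$ are bounded. Since $K_X$ is numerically a combination of the $E_i$, again $h^2$ is bounded. Write $h=\bar h-\sum x_iE_i$ with $\bar h$ orthogonal to all $E_i$. The vector $(x_i)$ lies in a computable finite set. The class $\bar h$ comes from a nef class on $Z$, of bounded positive square, a fixed multiple of which is Cartier. Apply Proposition~\ref{cone} to this multiple.
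\end{proof}

\section{Proof of Theorem~A}

Let $\F$ and $\G$ be given. If one of them is big, a bounded search decides. Otherwise we may assume that they have the same type. All foliations of type $(P_0)$ are equivalent to a pencil of lines, so four types remain. Once an equivalence is known to exist, it is found by enumeration.

\subsection{Riccati foliations}
The next statement settles type $(R)$, and also type $(K)$ with mixed groups. Indeed, in these cases every equivalence respects the adapted fibrations.

\begin{pro}\label{gauge}
Given two Riccati equations over $\Qb(x)$, one can compute a bound for the degree of all equivalences between them of the form
\[(x,y)\mapsto(\mu(x),g(x)\cdot y),\qquad \mu\in\mathrm{PGL}_2(\Qb),\quad g\in\mathrm{PGL}_2(\Qb(x)).\]
\end{pro}
\begin{proof}
Let $\der$ be the lift of $\der_x$ defined by the first equation. The fields $\der_y,y\der_y,y^2\der_y$ span a $\Qb(x)$-vector space $M$, which carries the connection $\nabla\xi=[\der,\xi]\,dx$.

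Let $t$ be a coordinate at $p\in\Pu$ and put $z=t^{1/6}$. By the Levelt--Turrittin theorem, $M\otimes\Qb((z))$ contains a unique lattice $\Lambda_p$ of the following kind \cite{Ma}. It is a direct sum of lattices on each of which, for some $q\in\Qb((z))$, the connection $\nabla-dq$ has at most a simple pole, with residue eigenvalues of real part in $[0,1)$. This description does not involve the choice of $t$.

Formal reduction is effective \cite[Ch.~3]{PuS}. So we can compute an integer $c_p\ge0$ with
\[t^{c_p}L_p\subset\Lambda_p\subset t^{-c_p}L_p,\]
where $L_p$ is the lattice spanned by the given basis. We take $c_p=0$ when $p$ is not a pole. Put $c=\sum c_p$, and define $M'$, $c'_p$, $c'$ in the same way for the second equation.

An equivalence induces a horizontal isomorphism $M\to\mu^*M'$, which matches the lattices $\Lambda_p$ and $\Lambda'_{\mu(p)}$. Its matrix $\mathrm{Ad}(g)$ thus has a pole of order at most $c_p+c'_{\mu(p)}$ at $p$. So the map $(1:\mathrm{Ad}(g)):\Pu\to\mathbb P^9$ has degree at most $c+c'$. This map is the composition of $g:\Pu\to\mathbb P^3$ with the quadratic Veronese embedding. Hence $g$ has polynomial entries of degree at most $(c+c')/2$, whatever $\mu$ is.
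\end{proof}

\subsection{Abelian surfaces and tori}
Let $\F$ and $\G$ have type $(K)$, with $A$ and $A'$ both abelian surfaces or both equal to $\Gm^2$. By Lemma~\ref{affine}, we must decide whether
\[M=\{\psi\in\Hom(A,A')\ :\ d\psi(v)\in\C v'\}\]
contains an isomorphism. The lattice $\Hom(A,A')$ is computable; for abelian varieties see \cite{Lom} or \cite[\S5.2]{HLZ}. Linear algebra then gives $M$.

Every nonzero element of $M$ is an isogeny, because $v$ and $v'$ are tangent to no proper subgroup. Assume $M\ne0$ and fix such an element $\psi_0$. The endomorphisms of $A$ which preserve $\C v$ are determined by their eigenvalue on $v$. So they span a number field $k$, and $M=\psi_0\mathfrak m$ for a full $\Z$-module $\mathfrak m\subset k$. If $r$ is the rank of $H_1(A,\Z)$, then
\[\deg(\psi_0\lambda)=\deg\psi_0\cdot|N_{k/\Q}(\lambda)|^{r/[k:\Q]}.\]
The question is thus whether a full module contains an element of given norm. This is decidable \cite[Ch.~2, \S5]{BS}.

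\subsection{Fibrations of genus one}
Let $\F$ and $\G$ have type $(P_1)$ or $(T)$. Each has a canonical pencil of genus one. Put $\F$ on the relatively minimal model $f:X\to\Pu$ of its pencil. Keep $\G$ on $\Pd$, where its pencil has some degree $e$. Apply Proposition~\ref{cone} with $\Gamma_0$ the group of translations, and let $g_1,\dots,g_r$ generate $\Gamma$.

An equivalence $\varphi:X\dashrightarrow\Pd$ satisfies $h(\varphi)\cdot\Phi=e$. By Corollary~\ref{size},
\begin{equation}\label{factor}
\varphi=\varphi_1\circ g,\qquad g\in\Gamma,
\end{equation}
where $\varphi_1$ takes $f$ to the pencil of $\G$ and $\deg(\varphi_1\circ\varphi_0^{-1})\le s$. If $\Gamma$ preserves $\F$, then $\varphi_1$ is itself an equivalence, and a bounded search decides. This covers type $(P_1)$.

For type $(T)$, let $\der$ be the lift of $\der_x$ tangent to $\F$, where $x$ is a coordinate on the base. For $g\in\Gamma$, the field $c(g)=g_*\der-\der$ is vertical and regular on the generic fiber. It is therefore invariant under translations, so
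\[c(gg')=c(g)+g_*c(g')=c(g)+c(g').\]
If $c=0$, then $\Gamma$ preserves $\F$ and we are done. Suppose that $c\ne0$, so that $\Gamma$ is infinite.

The $\Gamma$-orbit of a $(-1)$-curve of $X$ is then infinite, since such a curve is horizontal. The linear group $\Aut^0(X)$ preserves each of these curves. But a nontrivial action of $\Ga$ or $\Gm$ preserves only finitely many negative curves. Hence $\Aut^0(X)$ is trivial and $\Aut(X)$ is countable.

Two maps $\varphi_1$ as in \eqref{factor} differ by a birational self-map of $X$ which preserves $f$, that is, by an automorphism. So these maps form a constructible set with countably many complex points. This set is finite, and we can list it.

For each $\varphi_1$ in the list, let $\der'$ be the lift of $\der_x$ tangent to $\varphi_1^*\G$. Then $\varphi_1\circ g$ is an equivalence for some $g\in\Gamma$ if and only if
\[\der'-\der\in\Z\,c(g_1)+\dots+\Z\,c(g_r).\]
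This is a system of linear equations in integers. Theorem~\ref{A} is proved.\qed

\section{Proof of Theorem~C}

\subsection{Minimal equations}\label{minimal}
Near a fiber $x=0$, a Riccati foliation on $\FF_n$ is given by
\begin{equation}\label{ric}
x^j\,dy=(ay^2+by+c)\,dx,
\end{equation}
where $a,b,c$ are regular functions of $x$, not all vanishing at $0$ if $j\geq1$. The integer $j$ is the order of the pole. If $N$ is the sum of these orders and $\Phi$ is a fiber, then $K_\F=(N-2)\Phi$. Put $\delta=b^2-4ac$.

We call the equation \emph{minimal} if each simple pole has nontrivial local monodromy and each multiple pole has $\ord\delta\le1$. A multiple pole with $\ord\delta=1$ is \emph{ramified}. Note that an invariant section excludes ramified poles: if it is $y=0$, then $c=0$ and $\delta=b^2$.

The substitution $y=x^ry'$ changes the coefficients of \eqref{ric} into
\begin{equation}\label{elm}
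(x^ra,\ \ b-rx^{j-1},\ \ x^{-r}c).
\end{equation}
For $r=1$ this is the elementary transformation centered at the origin. If the center is a singular point, then $c(0)=0$ and the order of the pole does not increase.

A minimal equation is computed as in Moser's reduction \cite{Mo}. If $j\ge2$ and $\ord\delta\ge2$, move the double root of $ay^2+by+c$ at $x=0$ to $y=0$. Then $x\mid b$ and $x^2\mid c$, so \eqref{elm} with $r=1$ lowers $j$. A simple pole with trivial monodromy has an integer exponent. Transformations \eqref{elm} bring this exponent to zero, and the pole then disappears.

\subsection{Upper bounds}
By \eqref{noether}, contracting the negative section of $\FF_1$ turns an equation with $N$ poles into a plane foliation of degree $N-1$. The next lemma is in the spirit of the classical arguments for the Riemann--Hilbert problem.

\begin{lem}\label{balance}
Suppose that $\ord\delta\le1$ at each multiple pole and that some pole is not ramified. Then the equation can be moved to $\FF_1$ without increasing $N$.
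\end{lem}
\begin{proof}
If $n=0$, one elementary transformation at a singular point suffices. Let $n\ge2$, and let $\sigma$ be the negative section. A transformation centered off $\sigma$ raises $\sigma^2$ by one.

Suppose that $\sigma=\{y=0\}$ is invariant. By the Camacho--Sad formula, the residues of the forms $b\,dx/x^j$ do not all vanish. So some pole has $b(0)\neq0$; for a multiple pole this is automatic. Its fiber contains a singular point off $\sigma$. Transforming there lowers $n$ and keeps $\delta(0)\ne0$ at the multiple poles. We repeat until $n=1$.

Suppose that $\sigma$ is not invariant. A pole which is not ramified has a formal invariant section $\hat y$. Indeed, for $j\ge2$ one passes through each singular point, and for $j=1$ one passes through a singular point whose exponent is not a positive integer. Transform repeatedly at the point of $\hat y$. By \eqref{elm} with $c=0$, the order of the pole never exceeds $j$. The contact of $\sigma$ with $\hat y$ is finite and drops by one at each step until it is zero. From then on the centers are off $\sigma$, and $\sigma^2$ reaches $-1$.
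\end{proof}

Take a minimal equation. If $N=0$, it is a pencil of rational curves, so let $N\ge1$. Outside the exceptional case of Theorem~\ref{C}, we obtain $\mindeg(\F)\le N-1$. In the exceptional case, first create a simple pole by a transformation in a regular fiber. Lemma~\ref{balance} then gives $\mindeg(\F)\le N$.

\emph{The exceptional case requires $N\ge5$.} Indeed, in that case $n\ge2$ and $\sigma$ is not invariant, so $\sigma$ has $N-2-n\ge0$ tangencies with $\F$. If $N\le4$, then $n=2$ and $\sigma$ contains no singular point. A transformation at a singular point would then lead to $\FF_1$. In particular $\mindeg(\F)\le2$ when $N\le3$.

\subsection{A local estimate}
Let $f:W\to\Pu$ be any smooth model of the ruling. Then $K_\F=f^*K_{\Pu}+T$, where $T\geq 0$ is the vertical divisor along which $df$ vanishes on $\F$. Let $D$ be a component of the fiber over a pole of order $j$ of the minimal equation. Denote by $m$ its multiplicity in the fiber and by $t$ its multiplicity in $T$.

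\begin{lem}\label{local}
If $j=1$, then $t\ge m/2$, with equality only if $m=2$. If $j\ge2$, then $t\ge m(j-\frac12)$.
\end{lem}
\begin{proof}
We have $t\ge m$ if $D$ is invariant, and $t=m-1$ otherwise. If $D$ is not invariant and $m=1$, the leaves crossing $D$ give infinitely many single valued local solutions. The local monodromy would then be trivial. The first claim follows.

Let $j\ge2$ and put $r=\max(t,m)$. Let $z=0$ be a local equation of $D$ at a general point, and let $\nu=\ord_D$. Consider
\[\der=\der_x+(Ay^2+By+C)\der_y,\qquad (A,B,C)=x^{-j}(a,b,c).\]
The field $z^r\der$ is regular and tangent to $D$. Hence $\nu(\der u)\ge\nu(u)-r$ for every rational function $u$. For the same reason, the divergence of $\der$ with respect to any rational $2$-form has $\nu\ge-r$. For $dx\wedge dy$ this divergence is $P=2Ay+B$.

After a constant homography in $y$, we may assume $a(0)\ne0$ and $b(0)=0$. A direct computation gives
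\[B^2-4AC=\Big(P^2-2\der P+2\frac{A'}{A}P\Big)+2\Big(B'-\frac{A'}{A}B\Big).\]
The first bracket has $\nu\ge-2r$ and the second has $\nu\ge-mj$. The left side is $x^{-2j}\delta$, so it has $\nu\le-m(2j-1)<-mj$. Therefore $2r\ge m(2j-1)$. In particular $r>m$, so $r=t$.
\end{proof}

\subsection{Lower bounds}
Let $N\ge4$, and consider a plane model yielding degree $d$. The ruling becomes a pencil whose general member is irreducible, of some degree $e$. Resolve its base points. Let $\ell$ be a general line and $T_p$ the part of $T$ over $p$. Then
\[d-1=-2e+\sum_pT_p\cdot\ell .\]
At a pole of order $j\ge2$, Lemma~\ref{local} gives
\[T_p\cdot\ell\ge\lceil e(j-\tfrac12)\rceil\ge j(e+1)/2.\]
At a simple pole it gives $T_p\cdot\ell\ge(e+1)/2$, unless the corresponding member of the pencil is a double curve, in which case $T_p\cdot\ell\ge e/2$. There is at most one double member, since otherwise the general member would be reducible. Summing over the poles,
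\[d-1\ \ge\ \frac{N(e+1)}2-2e-\frac12\ =\ N-2+\frac{(e-1)(N-4)}2-\frac12 .\]
As $d$ is an integer, $d\ge N-1$.

It remains to exclude $d=N-1$ in the exceptional case. Let $q\le N/2$ be the number of distinct poles. Since $N\ge5$, we have $N-q\ge3$. If $e\ge2$, Lemma~\ref{local} gives
\[d-1\ge e(N-q/2-2)\ge2N-q-4\ge N-1.\]
So $e=1$. Blowing up the base point gives an equation on $\FF_1$ with $d+1=N$ poles. By Lemma~\ref{local}, it has the same poles as the minimal equation, with the same orders.

Near a fiber, and after regular changes of the fiber coordinates, the two equations are related by $y=x^ry'$ for some $r\ge0$. Away from the poles, \eqref{elm} forces $r=0$. At a pole it forces $x^r\mid c$. Since $\ord\delta=1$, this gives $r\le1$, and if $r=1$ the center is the singular point. Thus an elementary transformation centered at a set of singular points leads to $\FF_1$, a contradiction.\qed

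\begin{exa}
The foliations of degrees $4$ and $8$ which are shown to be equivalent in \cite{CMP} have a single pole, of order $5$ and not ramified. So the one of degree $4$ is primitive.

The equation $y'=y^2+x^5$ also has a single pole of order $5$, but this pole is ramified. Its two models with $N=5$ live on $\FF_2$ and $\FF_3$. Its least degree is therefore $5$, and the exceptional case does occur.
\end{exa}

\section{Proof of Theorem~B}

\subsection{Deforming plane models}
Let $\F$ be a foliation on $X$, not necessarily reduced. Let $\Gamma\subset\Aut(X)$ be a finitely generated group which preserves the class $K=K_\F$. The foliations with cotangent bundle $K$ form an open subset $U$ of $\mathbb PH^0(X,TX\otimes K)$, on which $\Gamma$ acts by projective transformations. Let $V\subset U$ be the Zariski closure of the orbit $\Gamma\cdot\F$.

Denote by $U_{s,d}$ the set of foliations in $U$ which have a plane model $\varphi$ yielding degree at most $d$, with $\deg(\varphi\circ\varphi_0^{-1})\le s$. This constructible set is computable, by \S\ref{effectivity}. So is $V$, because the Zariski closure of a finitely generated matrix group is computable \cite{DJK}.

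\begin{pro}\label{deform}
Assume that for each plane model $\varphi$ of $\F$ yielding degree at most $d$, there is $g\in\Gamma$ such that $\varphi\circ g$ has size at most $s$. Then
\[\mindeg(\F)\le d\quad\Longleftrightarrow\quad\dim(U_{s,d}\cap V)=\dim V .\]
\end{pro}
\begin{proof}
If the dimensions agree, then $U_{s,d}$ contains a nonempty open subset of $V$. So it contains a point of $\Gamma\cdot\F$, and $\mindeg(\F)\le d$.

Conversely, let $\mindeg(\F)\le d$. By assumption, some $\F_1\in\Gamma\cdot\F$ has a plane model $\varphi$ of size at most $s$ yielding degree at most $d$. Suppose that $\varphi$ is resolved by $n$ blowing-ups.

Sequences of $n$ blowing-ups of $X$ are parametrized by a smooth projective variety $B$, which carries a smooth family of surfaces $(X_b)_{b\in B}$ and an action of $\Aut(X)$; see \cite{Kl}. Let $b_0$ be the sequence resolving $\varphi$. The class $H=\pi^*h-\sum m_i\mathcal E_i$ of $\varphi$ extends to a line bundle on the whole family.

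On $X_{b_0}$, the bundle $H$ is globally generated, has three sections and has no higher cohomology. The same holds on $X_b$ for all $b$ in a Zariski neighborhood $B_0$ of $b_0$. Since $H^2=1$, it defines a birational morphism $X_b\to\Pd$. We obtain birational maps $\varphi_b:X\dashrightarrow\Pd$, for $b\in B_0$, all of the same size as $\varphi$.

For $(\G,b)\in V\times B$, the transform of $\G$ on $X_b$ has cotangent bundle
\[\pi^*K+\sum e_i(\G,b)\,\mathcal E_i .\]
The integers $e_i$ are determined by the orders of vanishing at the successive centers. So they are constructible functions, invariant under the diagonal action of $\Gamma$. Let $\mathcal S$ be the set on which they take the same values as at $(\F_1,b_0)$. By \eqref{noether}, if $(\G,b)\in\mathcal S$ and $b\in B_0$, then $\varphi_b$ yields the same degree for $\G$ as $\varphi$ does for $\F_1$. In particular $\G\in U_{s,d}$.

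Let $\mathcal Y$ be an irreducible component of the closure of $\mathcal S$ which contains $(\F_1,b_0)$. As $\Gamma$ permutes the components, a subgroup $\Gamma_1$ of finite index preserves $\mathcal Y$. So the projection of $\mathcal Y$ to $V$ contains $\Gamma_1\cdot\F_1$. Finitely many translates of the closure of this set cover $V$. Hence the projection of $\mathcal Y$ has dimension $\dim V$.

Finally, $\mathcal Y\cap\mathcal S\cap(V\times B_0)$ is constructible and dense in $\mathcal Y$. Its projection therefore has dimension $\dim V$ too, and it lies in $U_{s,d}$.
\end{proof}

\subsection{Five cases}
\begin{lem}\label{cases}
Every plane foliation $\F$ satisfies one of the following conditions.
\begin{enumerate}[$($i$)$]
\item It is big.
\item It is a Riccati foliation.
\item On a reduced model, it is tangent or transverse to the general fiber $\Phi$ of a fibration of genus one, and $aK_\F+bK_X-\Phi$ is effective for some $a,b\ge0$.
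\item It has a model in situation $(E)$.
\item It has type $(K)$, with $A=\Gm^2$ and $n\in\{3,4,6\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Types $(P_0)$ and $(R)$ satisfy (ii). Type $(T)$ satisfies (iii), and so does type $(P_1)$ when $\kappa=1$.

In type $(K)$, an abelian surface gives (iv) and a mixed group gives (ii). If $A=\Gm^2$, then $\gamma\in\mathrm{GL}_2(\Z)$ has order $n\in\{1,2,3,4,6\}$. For $n\le2$ we have $\gamma=\pm1$, and a coordinate projection gives (ii).

There remains type $(P_1)$ with $\kappa=0$. The closure $A$ of the flow of $v$ acts on $Y$ along the fibers of a fibration of genus one. Its linear part acts trivially on these fibers, so $A$ is an abelian variety and its stabilizers are finite. All fibers are thus orbits. By the canonical bundle formula, $K_Z\equiv c\,\Phi$ for some $c\in\Q$.

If $c=0$, we have (iv). If $c>0$, then $K_X+mK_\F-c\,\Phi$ is numerically an effective combination of the $E_i$ for large $m$, which gives (iii). If $c<0$, then $Y$ is birationally ruled. The Albanese map of $Y$ does not contract the orbits of an abelian variety. So it is a ruling, and it is transverse to $v$. The deck group preserves this ruling and acts faithfully on its base, since $\gamma$ multiplies $v$ by $\zeta$. This gives (ii).
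\end{proof}

By enumeration we find a condition of Lemma~\ref{cases} which holds, together with the data that it involves. It suffices to decide, for each $d<\deg\F$, whether $\mindeg(\F)\le d$. A model of least degree is then found by enumeration.

In case (i) this is a bounded search.

In case (iii), Lemma~\ref{basic} bounds $h(\varphi)\cdot\Phi$ for all $\varphi$ yielding degree at most $d$. This number is the degree of the image of $\Phi$ in the plane, so it does not depend on the model. Pass to the relatively minimal model of the fibration, which is in situation $(H)$. There $K_\F$ is numerically a combination of components of fibers. In case (iv), $K_\F$ is numerically a combination of the $E_i$.

In both cases, the stabilizer $\Gamma_0$ of the class $K_\F$ therefore has finite index in $\Aut(Z,\Delta)$. Corollary~\ref{size} provides $\Gamma$ and $s$ as required by Proposition~\ref{deform}, which decides the question.

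In case (ii), compute a minimal equation. If $N\ge4$, Theorem~\ref{C} gives the answer. Otherwise $\mindeg(\F)\le2$, and the value is $0$ exactly for type $(P_0)$. By the Jordan normal form, a foliation of degree one which is not of type $(P_0)$ is equivalent to one given by $x\der_x+\alpha y\der_y$ with $\alpha\notin\Q$, or by $\der_x+y\der_y$. These are, up to equivalence, the foliations of type $(K)$ with $n=1$. So \S\ref{types} decides.

In case (v) there is one equivalence class for each $n$. Indeed, $\gamma$ is conjugate to the multiplication by $\zeta$ on $\Z[\zeta]$, and complex conjugation exchanges its two eigenlines. The three values of $\mindeg$ can be built into the algorithm; they all equal $2$, by \cite{GM}.\qed

\section{Simple derivations and their polynomial symmetries}

\begin{proof}[Proof of Corollary~\ref{D}]
(i) By \cite[Theorem B]{CMP}, the foliation of a simple derivation has $\kappa=2$ or has type $(R)$. Lemma~\ref{basic} and Proposition~\ref{gauge} bound the degree of \emph{every} equivalence between two such foliations. In particular they bound the degree of a polynomial automorphism conjugating the derivations. Elimination theory decides whether one exists.

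(ii) Consider
\[\der=\der_x+(y^2+2x^2y-2x)\,\der_y,\]
whose foliation has degree $3$. In the coordinate $u=y+x^2$ it is the Riccati equation $u'=u^2-x^4$. This equation is invariant under $(x,u)\mapsto(-x,-u)$. So the foliation is preserved by the non-linear automorphism
\[(x,y)\mapsto(-x,\,-y-2x^2).\]

The only pole is at infinity. With $x=1/t$ and $u=w/t^2$ the equation becomes
\[t^4\,dw=(1+2t^3w-w^2)\,dt .\]
It is minimal, with $N=4$, and the pole is not ramified. By Theorem~\ref{C} the foliation is primitive.

Finally, $\der$ has no zeros and no invariant vertical line. An invariant algebraic curve would thus give an algebraic solution $u$. Every solution has the form $u=-\psi'/\psi$ with $\psi$ entire and $\psi''=x^4\psi$. Hence $u$ would be rational, with residue $-1$ at each finite pole. But the equation forces $u=\pm x^2+x^{-1}+O(x^{-2})$ at infinity, so these residues add up to $1$. This is impossible, and $\der$ is simple.
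\end{proof}

Our arguments rely on the birational classification of foliated surfaces, which suggests a further question: \emph{is conjugacy of simple derivations decidable in three or more variables?}

\end{document}
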